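\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}

\title{Current algebras and stability of charged black holes\\ in the Einstein-Maxwell theory on AdS$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A new family of boundary conditions for General Relativity coupled to the Maxwell field on AdS$_3$ is constructed, in which the leading terms of the gauge field are related by differential equations. The charges are finite, integrable and conserved. They span two Virasoro algebras with the standard central charge, in semidirect sum with two affine $U(1)$ algebras whose level is set by a free parameter $k$. No Chern-Simons term is needed, and the generic charged rotating black hole is included. This enlarges the conformal algebra of P\'erez, Riquelme, Tempo and Troncoso, and keeps their values for the mass and the angular momentum. With their boundary conditions, every nonextremal static charged black hole of positive mass is shown to be linearly unstable, and heavy black holes remain unstable for any $k\neq0$. For $k=0$ all nonextremal charged black holes, rotating or not, are proved to be mode stable under coupled gravitational and electromagnetic perturbations. In the sector of the $k=0$ theory that contains the static black holes, a sharp charged Penrose inequality along smooth null hypersurfaces is also obtained, without symmetry assumptions on the spacetime.
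\end{abstract}

\section{Introduction}

The electrically charged black hole on AdS$_3$ has been known for as long as the neutral one \cite{BTZ}, and its rotating version was found in \cite{Clement}, \cite{MTZ}. Its gauge potential grows logarithmically, so that it violates the conditions of Brown and Henneaux \cite{BH}. P\'erez, Riquelme, Tempo and Troncoso \cite{PRTT} (see also \cite{PRTT1}, \cite{SA}) found a relaxed fall-off with finite charges. They classified the boundary conditions in which the finite part $\varphi_\pm$ of the potential is a function of the coefficient $q_\pm$ of the logarithm. Just one family in this class, labeled by a constant $\zeta$, is conformally invariant. Its algebra consists of two Virasoro copies and a single $U(1)$ charge, and for large enough $\zeta$ the black holes have positive mass. No member of the class admits a $U(1)$ current. As remarked in \cite{PRTT}, a current could be recovered by freezing $q_+$ or $q_-$ to zero, but this discards the generic black hole.

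To our knowledge, that algebra has not been enlarged since. Affine currents on AdS$_3$ are usually produced by a Chern-Simons term \cite{Kraus}. For a pure Maxwell field one either fixes the electric flux \cite{MR}, \cite{Jensen}, \cite{Zhao}, so that the $U(1)$ charges cannot vary, or imposes a linear mixed condition, whose logarithmic running spoils the current algebra \cite{FI}. The mixed condition also leads to a ghost pole \cite{AM}, \cite{FI}. This raises a second question, namely whether the black holes are stable under the conditions of \cite{PRTT}.

Both questions are addressed here. In the next section we recall the fall-off of \cite{PRTT} and introduce boundary conditions that involve derivatives along the boundary and a parameter $k$. The idea of letting a source fluctuate within a restricted class in order to gain currents is borrowed from pure gravity, where it was applied to the boundary metric \cite{CSS}, \cite{Troessaert}.\footnote{Chiral currents have also been found for the Maxwell field in flat space with a planar boundary \cite{Maggiore}.} The action and the symplectic form are given in section \ref{sec:can}. In section \ref{sec:sym} the symmetry is shown to be enhanced according to
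\[
\mathrm{Vir}\oplus\mathrm{Vir}\oplus u(1)\ \longrightarrow\ \big(\mathrm{Vir}\ltimes\hat u(1)\big)\oplus\big(\mathrm{Vir}\ltimes\hat u(1)\big)\ ,
\]
and the charges of the black holes are evaluated in section \ref{sec:bh}. In section \ref{sec:stab} we find a growing mode for the conditions of \cite{PRTT} and for every $k\neq0$, and we prove that for $k=0$ there is none. Section \ref{sec:penrose} contains a nonlinear lower bound for the mass. The scope of the results is discussed in section \ref{sec:end}.

\section{Fall-off of the fields and boundary conditions}\label{sec:fall}

We set the AdS radius to $l=1$ and $\kappa=8\pi G$. The action, with the usual gravitational boundary term, is
\begin{equation}
I_0=\int d^3x\sqrt{-g}\left[\frac{R+2}{2\kappa}-\frac14F_{\mu\nu}F^{\mu\nu}\right]+\frac1\kappa\int d^2x\sqrt{-h}\,(K-1)\ .
\end{equation}
The fall-off is that of \cite{PRTT},
\begin{equation}\label{falloff}
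\begin{aligned}
g_{\pm\pm}&=\frac{\kappa}{4\pi^2}q_\pm^2\log r+f_{\pm\pm}+\cO(r^{-1}\log r)\ ,&
g_{+-}&=-\frac{r^2}{2}+f_{+-}+\cO(r^{-1}\log r)\ ,\\
g_{rr}&=\frac1{r^2}+\frac{f_{rr}}{r^4}+\cO(r^{-5}\log r)\ ,&
g_{r\pm}&=\cO(r^{-3}\log r)\ ,\\
A_\pm&=-\frac{q_\pm}{2\pi}\log r+\varphi_\pm+\cO(r^{-2}\log r)\ ,&
A_r&=\cO(r^{-3}\log r)\ .
\end{aligned}
\end{equation}
The coefficients depend on $x^\pm=t\pm\phi$, and the expansions are assumed to be differentiable term by term. For any boundary one-form we write $q_t=q_++q_-$ and $q_\phi=q_+-q_-$.

We need three results of \cite{PRTT}, none of which relies on a relation between $\varphi_\pm$ and $q_\pm$. First, \eqref{falloff} is preserved by asymptotic Killing vectors labeled by $T^\pm(x^\pm)$, and by gauge transformations with boundary value $\lambda(x^+,x^-)$. With $\Delta=\partial_+T^++\partial_-T^-$, they act as
\begin{equation}\label{laws}
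\begin{aligned}
\delta q_\pm&=\partial_\pm(T^\pm q_\pm)+T^\mp\partial_\mp q_\pm\ ,\\
\delta\varphi_\pm&=\partial_\pm(T^\pm\varphi_\pm)+T^\mp\partial_\mp\varphi_\pm+\frac{1}{4\pi}q_\pm\Delta+\partial_\pm\lambda\ ,\\
\delta f_{\pm\pm}&=2f_{\pm\pm}\partial_\pm T^\pm+(T^+\partial_++T^-\partial_-)f_{\pm\pm}-\frac12\partial_\pm^3T^\pm-\frac{\kappa}{8\pi^2}q_\pm^2\Delta\ .
\end{aligned}
\end{equation}
Second, the radial constraints give\footnote{In \cite{PRTT} the second line is displayed with $\varphi_\pm$ expressed through $q_\pm$. It holds for arbitrary $\varphi_\pm$, being the $r^{-2}$ term of the Codazzi equation $D^b(K_{ab}-Kh_{ab})=\kappa F_{ab}\,n_\mu F^{\mu b}$. The equation for $f_{rr}$ is the Gauss constraint, displayed in \cite{SA}.}
\begin{equation}\label{constraints}
\begin{gathered}
\partial_+q_-+\partial_-q_+=0\ ,\qquad f_{rr}-4f_{+-}=\frac{\kappa}{2\pi^2}q_+q_-\ ,\\
\partial_\mp f_{\pm\pm}+\frac{\kappa}{8\pi^2}\left(q_\mp\partial_\pm q_\pm+3q_\pm\partial_\pm q_\mp\right)=\pm\frac{\kappa}{2\pi}q_\pm\left(\partial_+\varphi_--\partial_-\varphi_+\right)\ .
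\end{gathered}
\end{equation}
Third, the Regge-Teitelboim surface term \cite{RT} of the transformations \eqref{laws} is finite and reads
\begin{multline}\label{RT}
\delta Q_0=\frac1{2\pi}\oint d\phi\,\Big\{\lambda\,\delta q_t+\sum_\pm T^\pm\Big[\delta\Big(\frac{2\pi}{\kappa}f_{\pm\pm}\mp\frac{q_\pm q_\phi}{4\pi}\pm q_\pm\varphi_\phi\Big)\\
+\varphi_+\delta q_-+\varphi_-\delta q_+\Big]\Big\}\ .
\end{multline}

As for the conformal conditions of \cite{PRTT}, we work in the region $q_+q_->0$, where the charged black holes lie. We fix $\zeta>0$ and trade $\varphi_\pm$, $f_{\pm\pm}$ for $a_\pm$, $\cT_\pm$, defined by
\begin{equation}\label{defs}
\varphi_\pm=\frac{q_\pm}{4\pi}(\sigma+1)+a_\pm\ ,\qquad
\cT_\pm=\frac{f_{\pm\pm}}{\kappa}+\frac{q_\pm^2}{8\pi^2}\,\sigma\ ,\qquad
\sigma=\log(\zeta q_+q_-)\ .
\end{equation}
Since $\delta\sigma=(T^+\partial_++T^-\partial_-)\sigma+\Delta$, the terms with $\Delta$ in \eqref{laws} cancel from $\delta a_\pm$ and $\delta\cT_\pm$. Substitution into \eqref{constraints} and \eqref{RT} yields
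\begin{gather}
\partial_\mp\cT_\pm=\pm\frac{1}{2\pi}q_\pm\left(\partial_+a_--\partial_-a_+\right)\ ,\label{ward}\\
\delta Q_0=\frac1{2\pi}\oint d\phi\,\Big\{\lambda\,\delta q_t+\sum_\pm T^\pm\left[2\pi\,\delta\cT_\pm+a_\pm\delta q_t\pm q_\pm\delta a_\phi\right]\Big\}\ .\label{RT2}
\end{gather}

The conformal boundary conditions of \cite{PRTT} are $a_\pm=0$. We propose instead
\begin{gather}
a_\pm=\pm\partial_\pm\psi\ ,\label{bc1}\\
\partial_+j_-=\partial_-j_+\ ,\qquad j_\pm\equiv q_\pm+k\,a_\pm\ ,\label{bc2}
\end{gather}
where $k$ is a fixed real constant and $\psi$ is a single-valued function on the boundary cylinder that is allowed to vary. Thus $a_t=\partial_\phi\psi$ and $a_\phi=\partial_t\psi$. The gauge field determines $\psi$ up to an additive constant, which we keep as part of the configuration. Both $q$ and $a$ are divergence-free, and hence \eqref{bc2} implies
\begin{equation}\label{chiral}
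\partial_\mp j_\pm=0\ .
\end{equation}

There are two rather different cases. For $k\neq0$ we have $a=-q/k+j/k$ with $j$ closed. Locally, and up to a gauge transformation, these are the conditions of \cite{PRTT} with $\log\zeta$ shifted by $-4\pi/k$, accompanied by a free boson with current $j$.

For $k=0$ there is no such reduction. The $q_\pm$ are chiral, and nothing else is imposed on the field strength. Indeed, given any solution with chiral $q_\pm$, a gauge transformation with $2\partial_+\partial_-\lambda=-\partial_+a_--\partial_-a_+$ makes $a$ divergence-free. A second one with $\lambda\propto t$ removes the constant $\oint a_t\,d\phi$, and then \eqref{bc1} holds.

\section{Canonical structure}\label{sec:can}

When the bulk equations hold, the metric does not contribute to $\delta I_0$ at infinity, because its boundary term is $\cO(r^{-2}\log^2r)$. The gauge field leaves
\begin{equation}\label{dI0}
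\delta I_0=-\frac1\pi\int dt\,d\phi\,\left(q_+\delta A_-+q_-\delta A_+\right)\ ,
\end{equation}
and by \eqref{defs},
\begin{equation}\label{exact}
q_+\delta A_-+q_-\delta A_+=\frac{1}{4\pi}\delta\left[q_+q_-(\sigma+2-2\log r)\right]+q_+\delta a_-+q_-\delta a_+\ .
\end{equation}
We therefore take
\begin{equation}
I=I_0+\int dt\,d\phi\left[\frac{q_+q_-}{4\pi^2}(\sigma+2-2\log r)-\frac k\pi a_+a_-\right]\ .
\end{equation}
On configurations that fulfill \eqref{bc1}, and up to terms at the initial and final times,
\begin{equation}
\delta I=-\frac1\pi\int dt\,d\phi\,(j_+\delta a_-+j_-\delta a_+)=\frac1\pi\int dt\,d\phi\,(\partial_+j_--\partial_-j_+)\,\delta\psi\ .
\end{equation}
The action is then stationary precisely when \eqref{bc2} holds.

The bulk symplectic form $\Omega_0=\int d^2x\,(\delta\pi^{ij}\wedge\delta\gamma_{ij}+\delta p^i\wedge\delta A_i)$ converges for the fall-off \eqref{falloff}, but it is not conserved. Its flux is minus the exterior variation of the integrand of \eqref{dI0}. The exact term in \eqref{exact} drops out, and $q$ may be replaced by $j$ because the difference is exact as well. Hence
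\begin{equation}
\frac{d\Omega_0}{dt}=\frac1{2\pi}\oint d\phi\,\left(\delta j_t\wedge\partial_\phi\delta\psi-\delta j_\phi\wedge\partial_t\delta\psi\right)=-\frac{1}{2\pi}\frac{d}{dt}\oint d\phi\,\delta j_\phi\wedge\delta\psi\ ,
\end{equation}
where \eqref{bc2} was used in the form $\partial_\phi j_t=\partial_tj_\phi$. The conserved symplectic form is
\begin{equation}\label{Omega}
\Omega=\Omega_0+\frac1{2\pi}\oint d\phi\,\delta j_\phi\wedge\delta\psi\ .
\end{equation}
A surface term of this kind is expected whenever the boundary conditions contain time derivatives \cite{HW}. The generator of a symmetry $\delta_\epsilon$ is determined by $\delta Q=\Omega(\delta,\delta_\epsilon)$, and on-shell $\Omega_0(\delta,\delta_\epsilon)=\delta Q_0$. Therefore
\begin{equation}\label{dQ}
\delta Q=\delta Q_0+\frac1{2\pi}\oint d\phi\,\left(\delta j_\phi\,\delta_\epsilon\psi-\delta_\epsilon j_\phi\,\delta\psi\right)\ .
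\end{equation}

\section{Asymptotic symmetries compatible with the boundary conditions}\label{sec:sym}

\subsection{Gauge transformations and asymptotic Killing vectors}

From \eqref{laws} and \eqref{defs}, $\delta a_\pm=\partial_\pm(T^\pm a_\pm)+T^\mp\partial_\mp a_\pm+\partial_\pm\lambda$. The terms with $T^\pm$ always have the form \eqref{bc1}. The last term has that form if and only if $\lambda=\lambda^+(x^+)+\lambda^-(x^-)$, with $\lambda^\pm$ periodic since $\lambda$ and $\psi$ are single-valued. One then has
\begin{equation}\label{dpsi}
\delta\psi=T^+a_+-T^-a_-+\lambda^+-\lambda^-\ ,\qquad
\delta j_\pm=\partial_\pm(T^\pm j_\pm)+k\,\partial_\pm\lambda^\pm\ .
\end{equation}
The variation of $j_\pm$ is chiral, so that \eqref{bc2} is preserved too. The symmetries are thus labeled by four arbitrary chiral functions $T^\pm$, $\lambda^\pm$. The two zero modes of $\lambda^\pm$ are independent: their sum is the global $U(1)$, and their difference shifts $\psi$.

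\subsection{Integrability and conservation of the charges}

For a gauge transformation $\delta_\epsilon j_\phi=k\,\partial_\phi\lambda$, and after an integration by parts \eqref{dQ} gives
\begin{equation}
\delta Q=\frac1{2\pi}\oint d\phi\left[(\lambda^++\lambda^-)\,\delta j_t+(\lambda^+-\lambda^-)\,\delta j_\phi\right]=\frac1\pi\oint d\phi\sum_\pm\lambda^\pm\delta j_\pm\ .
\end{equation}
For the vector labeled by $T^\pm$ we have $\delta_\epsilon\psi=\pm T^\pm a_\pm$ and $\delta_\epsilon j_\phi=\partial_\phi(T^\pm j_\pm)$, so that
\begin{equation}
\delta Q=\frac1{2\pi}\oint d\phi\,T^\pm\left[2\pi\,\delta\cT_\pm+a_\pm\delta q_t\pm q_\pm\delta a_\phi\pm a_\pm\delta j_\phi+j_\pm\delta a_t\right]\ .
\end{equation}
The last four terms add up to $\delta(2q_\pm a_\pm+ka_\pm^2)$. All the charges therefore integrate,
\begin{equation}\label{charges}
\begin{gathered}
Q[T,\lambda]=\oint d\phi\sum_\pm\left(T^\pm\cL_\pm+\lambda^\pm\cJ_\pm\right)\ ,\\
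\cL_\pm=\cT_\pm+\frac{1}{\pi}q_\pm a_\pm+\frac{k}{2\pi}a_\pm^2\ ,\qquad\cJ_\pm=\frac{j_\pm}{\pi}\ .
\end{gathered}
\end{equation}
Their conservation can be checked directly. By \eqref{bc1}, eq.~\eqref{ward} becomes $\pi\partial_\mp\cT_\pm=-q_\pm\partial_\mp a_\pm$. Hence $\pi\partial_\mp\cL_\pm=a_\pm\partial_\mp j_\pm$, which vanishes by \eqref{chiral}.

\subsection{Algebra of the generators}

Eqs.~\eqref{laws}, \eqref{defs} and \eqref{dpsi} give
\begin{equation}\label{dL}
\begin{aligned}
\delta\cL_\pm&=2\cL_\pm\partial_\pm T^\pm+T^\pm\partial_\pm\cL_\pm-\frac1{2\kappa}\partial_\pm^3T^\pm+\cJ_\pm\partial_\pm\lambda^\pm\ ,\\
\delta\cJ_\pm&=\partial_\pm(T^\pm\cJ_\pm)+\frac k\pi\,\partial_\pm\lambda^\pm\ .
\end{aligned}
\end{equation}
Let $\cL_m^\pm=\oint d\phi\,e^{imx^\pm}\cL_\pm$, and likewise for $\cJ^\pm_m$. From $\{Q_1,Q_2\}=\delta_2Q_1$, the two chiralities commute and
\begin{equation}\label{algebra}
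\begin{aligned}
i\{\cL_m^\pm,\cL_n^\pm\}&=(m-n)\cL^\pm_{m+n}+\frac c{12}m^3\delta_{m+n,0}\ ,\\
i\{\cL_m^\pm,\cJ_n^\pm\}&=-n\cJ^\pm_{m+n}\ ,\\
i\{\cJ_m^\pm,\cJ_n^\pm\}&=2k\,m\,\delta_{m+n,0}\ ,
\end{aligned}
\end{equation}
with $c=3l/2G$ once $l$ is restored. \emph{For every real $k$, the canonical generators span two copies of the semidirect sum of the Virasoro and affine $U(1)$ algebras.} The algebra of \cite{PRTT} is the subalgebra spanned by $\cL^\pm_m$ and the electric charge $\mathcal{Q}=(\cJ_0^++\cJ_0^-)/2$.

\section{Global charges of the charged rotating black holes}\label{sec:bh}

The solution of \cite{Clement}, \cite{MTZ} is locally a boost of the static one,
\begin{equation}\label{bh}
\begin{gathered}
ds^2=-f\,d\tau^2+\frac{dr^2}{f}+r^2dx^2\ ,\qquad f=r^2-r_+^2-b^2\log\frac{r}{r_+}\ ,\\
A=-\frac{\mathcal{Q}}{2\pi}\log r\,(dt-\omega\,d\phi)+\varphi_t\,dt+\varphi_\phi\,d\phi\ ,\\
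\tau=\frac{t-\omega\phi}{\sqrt{1-\omega^2}}\ ,\qquad x=\frac{\phi-\omega t}{\sqrt{1-\omega^2}}\ ,\qquad b^2=\frac{\kappa\mathcal{Q}^2}{4\pi^2}(1-\omega^2)\ .
\end{gathered}
\end{equation}
Here $\omega^2<1$ and $0<b\le\sqrt2\,r_+$, with equality in the extremal case. A shift of $r$ by a term of order $r^{-1}\log r$, which does not affect $q_\pm$ or $\varphi_\pm$, brings the solution to the form \eqref{falloff} with \cite{PRTT}
\[
q_\pm=\frac{\mathcal{Q}}{2}(1\mp\omega)\ ,\qquad f_{\pm\pm}=\frac{r_+^2}{4}\,\frac{1\mp\omega}{1\pm\omega}-\frac{\kappa}{4\pi^2}q_\pm^2\log r_+\ .
\]
We choose the constants $\varphi_\pm$ so that $a_\pm=0$. Since $q_\pm$ are constant, \eqref{bc1} and \eqref{bc2} hold for every $k$, and
\begin{equation}
\cL_\pm=\frac{r_+^2}{4\kappa}\,\frac{1\mp\omega}{1\pm\omega}+\frac{q_\pm^2}{8\pi^2}\left(\sigma-2\log r_+\right)\ ,\qquad\cJ_0^\pm=\mathcal{Q}(1\mp\omega)\ .
\end{equation}
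The mass $M=\cL_0^++\cL_0^-$ and the angular momentum $J=\cL_0^+-\cL_0^-$ are those of \cite{PRTT}. In the static case
\begin{equation}\label{mass}
M=\frac\pi\kappa\left[r_+^2-b^2\log r_++\frac{b^2}{2}\sigma\right]\ \ge\ \frac{\gamma}{8\pi}\mathcal{Q}^2\ ,\qquad\gamma=1+\log\frac{2\pi^2\zeta}{\kappa}\ .
\end{equation}
A finite conformal transformation multiplies $q_\pm$ by an arbitrary positive chiral function of unit mean. There are thus exact solutions on which any given $\cJ_m^\pm$ is nonzero, so that the currents are nontrivial also for $k=0$.

\section{Stability of the charged black holes}\label{sec:stab}

In this section the black hole is nonextremal. By a growing mode we mean a solution of the linearized Einstein-Maxwell equations that is proportional to $e^{\Gamma t+im\phi}$ with $\re\Gamma>0$, is smooth on the future horizon, obeys the linearized fall-off and boundary conditions, and is not pure gauge. We use
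\[
y=\int_r^\infty\frac{dr}{f}\ ,\qquad v=\tau-y\ ,
\]
so that $v$ is the advanced time. Primes stand for $\partial_r$.

\subsection{Growing modes for $a_\pm=0$ and for $k\neq0$}

Take $\omega=0$ and the perturbation $\delta A_\phi=w(r)e^{st}$, $\delta g_{t\phi}=r^2n(r)e^{st}$, with $s>0$. It is odd under $\phi\to-\phi$, so that only the $t\phi$ and $r\phi$ Einstein equations and the $\phi$ Maxwell equation are nontrivial. The first two are solved by $r^3n'=\kappa\mathcal{Q}w/\pi$, and we take $n(\infty)=0$. The third is $(fw'/r-\mathcal{Q}n/2\pi)'=s^2w/(rf)$, that is,
\begin{equation}\label{weq}
\left(\frac{fw'}{r}\right)'=\left(\frac{s^2}{rf}+\frac{2b^2}{r^3}\right)w\ .
\end{equation}
The function $e^{sy}w$ has Frobenius exponents $0$ and $-2s/f'(r_+)$ at the horizon. Let $w_s$ be the solution for which it is analytic and equal to one there. It depends continuously on $s\ge0$. Both $\delta A$ and $d(ne^{st}dt)$ are then smooth on the future horizon, and so is $\delta g$ after a shift of $\phi$ supported near the horizon.

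By \eqref{weq}, $w_s$ and $fw_s'/r$ are positive and increasing for $r>r_+$. At infinity
\begin{equation}
w_s=\alpha(s)\left[\log r-\ell(s)\right]+\cO(r^{-2}\log r)\ ,\qquad\alpha(s)>0\ ,
\end{equation}
with $\ell$ continuous on $s\ge0$. This fits in \eqref{falloff} with $\delta q_\phi=-2\pi\alpha e^{st}$ and $\delta q_t=\delta\varphi_t=\delta\sigma=0$. For $k\neq0$ the boundary conditions are met by $\partial_t\delta\psi=\delta a_\phi=-\delta q_\phi/k$. By \eqref{defs}, this amounts to
\begin{equation}\label{ellstar}
\ell(s)=\ell_*\equiv\frac{\sigma+1}{2}-\frac{2\pi}{k}\ .
\end{equation}
The condition $a_\pm=0$ of \cite{PRTT} gives the same equation with $1/k=0$.

At $s=0$ the solution is $w_0\propto\log(r/r_+)+r_+^2/b^2-1/2$. Comparing with \eqref{mass},
\begin{equation}\label{ell0}
\ell_*-\ell(0)=\frac{4\pi}{\mathcal{Q}^2}\left(M-\frac{\mathcal{Q}^2}{2k}\right)\ .
\end{equation}
For large $s$ consider $\varrho=rw_s/(fw_s')$. It equals $r_+/s$ at the horizon, behaves as $\log r-\ell+o(1)$ at infinity, and obeys
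\[
\varrho'=\frac rf-\left(\frac{s^2}{rf}+\frac{2b^2}{r^3}\right)\varrho^2\ .
\]
Since $\varrho'<0$ wherever $\varrho\ge r/s$, we have $\varrho\le r/s$ everywhere. Integrating $\varrho'\le r/f$ from $r=s$ outwards gives $\ell(s)\ge\log s-1-o(1)$, so that $\ell(s)\to\infty$. Hence \eqref{ellstar} has a root $s>0$ whenever \eqref{ell0} is positive.

One concludes that \emph{with the conformal boundary conditions of \cite{PRTT}, every nonextremal static charged black hole with $M>0$ has a growing mode. For $k\ne0$ the same is true whenever $M>\mathcal{Q}^2/2k$.} In particular, for $a_\pm=0$ and $\gamma>0$, which is the range with a positive mass spectrum, all of these black holes are unstable. The mode is the counterpart on the black hole of the pole found on AdS$_3$ for linear mixed conditions \cite{AM}, \cite{FI}.

\subsection{Linearized equations for $k=0$}\label{sec:lin}

Let now $k=0$, with any $\omega^2<1$. In the coordinates of \eqref{bh} a growing mode is proportional to $e^{s\tau+\mu x}$, where
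\begin{equation}\label{cone}
s=\frac{\Gamma+im\omega}{\sqrt{1-\omega^2}}\ ,\qquad\mu=\frac{\omega\Gamma+im}{\sqrt{1-\omega^2}}\ ,\qquad\nu\equiv\re s>0\ ,\qquad\re\mu=\omega\nu\ .
\end{equation}
A chiral periodic function cannot grow, so that $\delta q_\pm=0$. Rescaling $r$, $\tau$, $x$ we set $r_+=1$, and then $0<b^2<2$.

In terms of the dual scalar, $d\chi=\sqrt\kappa\,{*F}$, the field equations are $R_{\mu\nu}+2g_{\mu\nu}=\partial_\mu\chi\partial_\nu\chi$ and $\Box\chi=0$. For a suitable orientation the background has $\chi=bx$. The perturbation of $\sqrt\kappa\,{*F}$ is closed and $s\neq0$, so that it is the differential of a function $u$ with the same mode dependence. As $\delta q_\pm=0$, the fall-off implies $u\to0$ and $u'=\cO(r^{-3})$.

In the coordinates $(v,r,x)$ the metric perturbation has $h_{rr}=\cO(r^{-4})$ and $h_{rv},h_{rx}=\cO(r^{-2})$, and its other components are bounded. We remove $h_{rr}$, $h_{rx}$ and $h_{xx}$ by solving
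\begin{equation}\label{gauge}
2\partial_r\xi^v=-h_{rr}\ ,\qquad r^2\partial_r\xi^x=-h_{rx}-\partial_x\xi^v\ ,\qquad2r\xi^r=-h_{xx}-2r^2\partial_x\xi^x
\end{equation}
from infinity inwards. This gives $\xi^v,\xi^x=\cO(r^{-3})$ and $\xi^r=\cO(r^{-1})$, a proper diffeomorphism that is smooth on the horizon. The $rr$ equation then says that $h_{rv}$ is independent of $r$, and so it vanishes. We are left with
\[
ds^2=-(f+V)\,dv^2+2\,dv\,dr+r^2(dx-U\,dv)^2\ ,\qquad\chi=bx+u\ ,
\]
where $V=\cO(1)$ and $U,u=\cO(r^{-2})$. We factor out $e^{sv+\mu x}$ and define $N=r^3U'/2$ and $P=rfu'$. The scalar equation and the $rx$, $xx$, $vx$, $vv$ Einstein equations are, in this order,
\begin{gather}
(rfu')'+s(2ru'+u)+b(rU)'+\frac{\mu^2}{r}u=0\ ,\label{E1}\\
N'=-bru'\ ,\label{E2}\\
V'=-2\mu\left(U+\frac{N}{r^2}+\frac{bu}{r}\right)\ ,\label{E3}\\
C_1\equiv sN-\frac\mu2(rV'-V)-b^2rU-br(su+fu')=0\ ,\label{E4}\\
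C_2\equiv f(rV')'+\left(\frac{\mu^2}{r}-s\right)V+\mu r(f'-2s)U=0\ .\label{E5}
\end{gather}
The first three imply
\begin{equation}\label{ids}
\left(U+\frac N{r^2}\right)'=-\frac{bu'}{r}\ ,\qquad V''=\frac{2\mu bu}{r^2}\ ,\qquad C_1'=0\ ,\qquad C_2'=-\frac{2\mu}{r^2}C_1\ .
\end{equation}
Thus \eqref{E4} and \eqref{E5} need only be imposed at infinity, where they read $sN_\infty+\mu V_\infty/2=bP_\infty$ and $sV_\infty=-2\mu N_\infty$. They fix the integration constant $V_\infty$ and leave the single condition
\begin{equation}\label{inf}
(s^2-\mu^2)N_\infty=b\,sP_\infty\ .
\end{equation}

Eqs.~\eqref{E1}, \eqref{E2} form a first order system for $(u,P,N,U)$, which we consider for all $\re s>0$ and $\mu\in\mathbb{C}$. Integrated from infinity with $u,U\to0$, it is a Volterra system for $P$ and $N$ with an integrable kernel. Up to scale, it has just one solution with bounded $P$, $N$ that obeys \eqref{inf}. We normalize it by $P_\infty=s^2-\mu^2$ and $N_\infty=bs$, so that it is holomorphic in $(s,\mu)$.

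The horizon is a regular singular point of the system. Its residue matrix has rank one, with eigenvalues $0,0,0$ and $-2s/f'(1)$. The smooth solutions form a three-dimensional space, labeled by the values of $u,N,U$ at $r=1$. They are holomorphic in $(s,\mu)$ because no eigenvalue is a positive integer.

Let $D(s,\mu)$ be the determinant, at some fixed radius, of these three solutions and the one defined at infinity. It is holomorphic for $\re s>0$ and even in $\mu$. It vanishes exactly when \eqref{E1}--\eqref{E5} have a nonzero solution that is smooth at the horizon and has the required decay.

If $D\neq0$, then $\delta g$ and $\delta F$ vanish in our gauge, and $\delta A=d\eta$. The boundary value $\lambda$ of $\eta$ obeys $\partial_\pm\lambda=\pm\partial_\pm\delta\psi$, which for $\re\Gamma>0$ forces $\lambda=\delta\psi=0$. The perturbation is then pure gauge. It is therefore enough to prove that $D\neq0$ for $|\re\mu|<\re s$.

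\subsection{Static black holes}\label{sec:static}

Let $\re\mu=0$ and suppose that $D=0$. Since $\mu^2-s\neq0$, we can define
\begin{equation}
\begin{gathered}
z=\frac{\mu U(1)}{\mu^2-s}\ ,\qquad\hat U=U-\frac{\mu z}{r^2}\ ,\qquad\hat N=N+\mu z\ ,\\
Y=\mu u-\frac{bz}{r}\ ,\qquad X=b\int_1^\infty\frac{Y}{r^2}\,dr\ .
\end{gathered}
\end{equation}
The number $z$ is the radial displacement of the horizon. At $r=1$, eq.~\eqref{E5} gives $V=(2s-2+b^2)z$, and \eqref{ids} gives $V'=-2X-b^2z$. The definition of $z$ and eq.~\eqref{E4} then become
\begin{equation}\label{hor}
\mu\hat U=-sz\ ,\qquad s\hat N=\mu(z-X)+b\,(su+b\hat U)\qquad\text{at }r=1\ .
\end{equation}
For all $r$ we have $\hat U'=2\hat N/r^3$ and $\hat N'=-bru'$, and \eqref{E1} reads
\[
(rfu')'+s(2ru'+u)+b(r\hat U)'+\frac{\mu Y}{r}=0\ .
\]
Multiply by $\overline{su}$, integrate over $r>1$ and take the real part. After integrations by parts, and using $\bar\mu=-\mu$, the four terms give respectively
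\begin{gather*}
-\nu\int rf|u'|^2dr\ ,\qquad-|su|^2\ ,\\
-\re\left[\hat U\,\overline{(bsu+s\hat N)}\right]-2\nu\int\frac{|\hat N|^2}{r^3}dr\ ,\qquad-\nu\int\frac{|Y|^2}{r}dr-\re\left[\overline{sz}\,X\right]\ ,
\end{gather*}
where the terms outside the integrals are evaluated at $r=1$. When \eqref{hor} is inserted, $X$ cancels and one obtains
\begin{equation}\label{energy}
\nu\left\{\int_1^\infty\left[rf|u'|^2+\frac{|Y|^2}{r}+\frac{2|\hat N|^2}{r^3}\right]dr+|z|^2\right\}+\left|su+b\hat U\right|^2_{r=1}=0\ .
\end{equation}
This is an energy balance of the type used in \cite{HoWa}. Every term is nonnegative, so that $u=z=N=U=0$, in contradiction with $N_\infty=bs$. Hence $D\neq0$ for $\re\mu=0$, which settles the case $\omega=0$.

\subsection{Rotating black holes}

In relativistic hydrodynamics, stability in one frame extends to boosted frames if the theory is causal \cite{Gavassino}, \cite{Heller}. We follow that idea, with the role of causality played by a bound at high frequencies that can be proved directly.

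Fix $\theta$ with $|\omega|<\theta<1$ and let $\Lambda=|s|+|\mu|$. Below, $C$ stands for constants that depend only on $b$ and $\theta$. We first show that
\begin{equation}\label{apriori}
D(s,\mu)=0\ ,\quad\nu\ge1\ ,\quad|\re\mu|\le\theta\nu\qquad\Longrightarrow\qquad\nu^2\le C\Lambda\ .
\end{equation}
Use $y\in(0,\infty)$ as the variable. Then $r$ is decreasing and comparable to $\max(1,1/y)$, and $f\le r^2$. Set
\begin{gather*}
\tilde u=e^{-sy}u\ ,\qquad p=e^{-sy}P\ ,\qquad S=e^{-sy}(rU)'\ ,\\
p_*=\sup|p|\ ,\qquad E^2=\int_0^\infty r\left(|\partial_y\tilde u|^2+|s\tilde u|^2\right)dy\ .
\end{gather*}
Both $E$ and $p_*$ are finite, and $p_*\ge|P_\infty|>0$. As $\re(s\pm\mu)\ge(1-\theta)\nu$, partial fractions in \eqref{inf} give $|N_\infty|\le Cp_*/\nu$. Moreover
\[
\partial_yu=-\frac Pr\ ,\qquad\partial_yN=bP\ ,\qquad\partial_y\left(U+\frac{N}{r^2}\right)=\frac{bP}{r^2}\ ,\qquad(rU)'=U+\frac{2N}{r^2}\ .
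\]
Integrating from $y=0$ we find
\begin{equation}\label{b1}
|S|\le\frac{Cp_*}{\nu r^2}\ ,\qquad f|\tilde u|\le p_*\,r\min(y,1)\le Cp_*\ .
\end{equation}

Eq.~\eqref{E1} reads $\partial_y(r\partial_y\tilde u)-(s^2r-\mu^2f/r)\tilde u=-bfS$. We multiply it by $\overline{s\tilde u}$, integrate, and take the real part. The term with $\mu^2$ is controlled by
\[
\re(\bar s\mu^2)=2\re\mu\,\re(\bar s\mu)-\nu|\mu|^2\le\nu\left(2\theta|s||\mu|-|\mu|^2\right)\le\nu\theta^2|s|^2\ .
\]
It follows that $(1-\theta^2)\nu E^2\le bE\left(\int f|S|^2r^{-1}dr\right)^{1/2}$, and by \eqref{b1},
\begin{equation}\label{b2}
E\le Cp_*/\nu^2\ .
\end{equation}

Next we bound $p_*$ in terms of $E$. For $y\le1$ the Cauchy-Schwarz inequality gives $|\tilde u|\le CEy$, and for $y\ge1$ we have $|\tilde u|^2\le2\int|\tilde u\,\partial_y\tilde u|\,dy\le E^2$. Hence $r|\tilde u|\le CE$ everywhere. Writing \eqref{E1} as $\partial_yp=sp+f(s+\mu^2/r)\tilde u+bfS$ and using \eqref{b1},
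\[
|\partial_yp|\le C\left(\Lambda p_*+\Lambda^2E\right)\ .
\]
On the other hand $p=-r(\partial_y\tilde u+s\tilde u)$, so that $\int|p|^2r^{-1}dy\le2E^2$. Every interval of length $\varepsilon/\Lambda$, with $\varepsilon\le1$, therefore contains a point where $|p|\le C\Lambda E/\varepsilon$. Together these bounds give $p_*\le C\Lambda E/\varepsilon+C\varepsilon p_*$. For a small fixed $\varepsilon$ we obtain $p_*\le C\Lambda E$, and with \eqref{b2} this proves \eqref{apriori}.

Suppose now that $D$ vanishes at a point with $|\re\mu|<\theta\re s$. As $D$ is even, we can take $\re\mu\ge0$. On the set $Z=\{D=0,\ \re s>0,\ \re\mu\ge0\}$ consider
\[
H=s-\frac\mu\theta-\epsilon\left(s^{3/4}+\mu^{3/4}\right)\ ,
\]
with principal branches, and with $\epsilon>0$ so small that $\re H$ takes a positive value $H_0$ at that point. Note that $\re(s^{3/4}+\mu^{3/4})\ge\cos(3\pi/8)\Lambda^{3/4}$. On the subset of $Z$ where $\re H\ge H_0$ we thus have $\nu\ge H_0$ and $\re\mu\le\theta\nu$, and by \eqref{apriori},
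\[
\epsilon\cos(3\pi/8)\,\Lambda^{3/4}\le\nu\le1+C\Lambda^{1/2}\ .
\]
This subset is therefore compact, and by section \ref{sec:static} it lies in $\re\mu>0$.

Among the points where $\re H$ is largest, choose one with the largest $\re\mu$. Through any zero of a holomorphic function of two variables there passes a nonconstant holomorphic disc of zeros (the Puiseux parametrization). By the maximum principle $H$ is constant on a small such disc. The disc then consists of maxima of $\re H$, so that $\mu$ is constant on it by the same principle. But then $s$ is constant as well, which is a contradiction.

Thus $D\neq0$ at the values \eqref{cone}. \emph{For $k=0$ and any $\zeta$, no nonextremal charged black hole, static or rotating, has a growing mode. This is the only value of $k$ for which that is the case.}

\section{Lower bound for the mass}\label{sec:penrose}

For $k=0$ all the modes of $q_\pm$ are conserved charges. The sector $\cJ_m^\pm=\mathcal{Q}\,\delta_{m,0}$, that is $q_+=q_-=\mathcal{Q}/2$, is then preserved by the evolution. It contains the static black holes. Any solution with $\cJ_0^+=\cJ_0^-$ can be mapped into it by a conformal transformation, because $q_\pm$ are chiral and have no zeros. In this sector the positivity in \eqref{energy} has a nonlinear version, which we obtain by adapting the null hypersurface method of \cite{LV}, \cite{Bergqvist}, \cite{MS}.\footnote{A neutral Penrose inequality for null shells on AdS$_3$ was proved in \cite{BJ}, and charged inequalities on AdS were proposed in \cite{IO}. For spinorial bounds in three dimensions see \cite{MRS}.}

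Consider any solution in this sector, and the ingoing null hypersurface emitted to the future from a circle $t=v$ at infinity. Assume that it remains smooth down to a cross section of length $2\pi R_0$ whose outgoing null expansion is nonpositive. Near the hypersurface
\begin{equation}
ds^2=-W\,dv^2+2\,dv\,dr+\Sigma^2(d\phi-U\,dv)^2\ ,
\end{equation}
where $r$ is an affine parameter. The outgoing expansion of the circles of constant $r$ is $\Theta/\Sigma$, with $\Theta=\partial_v\Sigma+W\Sigma'/2+\partial_\phi(\Sigma U)$. The Raychaudhuri and cross-focusing equations read
\begin{equation}\label{null}
\Sigma''=-\Sigma\chi'^2\ ,\qquad\Theta'=\Sigma-\frac{(\partial_\phi\chi)^2}{2\Sigma}-\frac14\Sigma^3U'^2+\frac12\partial_\phi(\Sigma U')\ .
\end{equation}
Let $\langle\cdot\rangle$ denote the average over $\phi$. By the Gauss law, $\langle\partial_\phi\chi\rangle^2=b^2=\kappa\mathcal{Q}^2/4\pi^2$ at every $r$.

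To identify the mass, compare the solution with a static black hole of the same charge, both written as in \eqref{falloff} in the gauge $f_{rr}=0$. By \eqref{constraints} they have the same $f_{+-}$, so that at leading order the difference of the metrics has $h_{tt}=h_{\phi\phi}\equiv h$. Since $\oint a_t\,d\phi=0$, eq.~\eqref{charges} shows that the masses differ by $2\pi\langle h\rangle/\kappa$. The difference of the metrics is of relative order $r^{-2}$, so that the linear transformation \eqref{gauge} suffices to pass to null coordinates at this order. It has $\xi^r=-h/2r$, and gives $h_{vv}=h-f'\xi^r\to2h$. Using also \eqref{mass}, and $\chi'=\cO(r^{-3})$ in \eqref{null}, we obtain
\begin{equation}
\begin{gathered}
\Sigma=r+\cO(r^{-3})\ ,\qquad U=\cO(r^{-2})\ ,\qquad W=r^2-b^2\log r-\cM+o(1)\ ,\\
M=\frac\pi\kappa\left(\langle\cM\rangle+\frac{b^2}{2}\sigma\right)\ .
\end{gathered}
\end{equation}

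Now shift $r\to r+z(\phi)$ so that the trapped cross section lies at constant $r$. This preserves the form of the metric, and hence \eqref{null}. With $R=\langle\Sigma\rangle$, at infinity
\begin{equation}\label{limit}
2\langle\Theta\rangle=R^2-b^2\log R-\langle\cM\rangle+\langle z^2\rangle-\langle z\rangle^2+o(1)\ .
\end{equation}
The first equation in \eqref{null} gives $R'\ge1$. The second one, with the Cauchy-Schwarz inequality $\langle(\partial_\phi\chi)^2/\Sigma\rangle\ge b^2/R$, gives $2\langle\Theta\rangle'\le2R-b^2/R$. Define
\[
\cM_*(R)=\bar R^2-b^2\log\bar R\ ,\qquad\bar R=\max\left(R,b/\sqrt2\right)\ ,
\]
whose derivative is $\max(2R-b^2/R,0)$. Then $\cM_*(R)-2\langle\Theta\rangle$ is nondecreasing in $r$. On the trapped section it is at least $\cM_*(R_0)$, and by \eqref{limit} its limit is at most $\langle\cM\rangle$. Therefore
\begin{equation}\label{penrose}
M\ \ge\ \frac\pi\kappa\left[\cM_*(R_0)+\frac{b^2}{2}\sigma\right]\ \ge\ \frac{\gamma}{8\pi}\mathcal{Q}^2\ .
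\end{equation}
\emph{The mass is at least that of the static black hole with the same charge and with radius $\max(R_0,b/\sqrt2)$.} The first inequality is saturated by every static black hole, and the second by the extremal one. The bound $M\ge\gamma\mathcal{Q}^2/8\pi$, found in \cite{PRTT1} for the black holes themselves, thus extends to time-dependent solutions with no symmetry.

\section{Ending remarks}\label{sec:end}

The absence of $U(1)$ currents in \cite{PRTT} is tied to the assumption that $\varphi_\pm$ are ordinary functions of $q_\pm$. Once derivatives are allowed, the same fall-off supports the algebra \eqref{algebra} at any level, and stability of the black holes then selects level zero. In that case the boundary value of the dual scalar solves the free wave equation, and the bulk responds to it as to a Dirichlet source. Unlike in the fixed-flux ensemble, this source belongs to the phase space, with a conjugate variable supplied by $\psi$. This is why the electric charge can vary and the full conformal group can act.

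The results have the following limitations. The boundary conditions are defined for $q_+q_->0$. The growing mode has been exhibited for static black holes only, and if the theory is regarded as an effective one, as in \cite{FI}, it matters only when its rate lies below the cutoff. For $k=0$ we have proved mode stability away from extremality, which does not by itself imply decay or nonlinear stability. The bound \eqref{penrose} assumes that the null hypersurface has no caustics before it reaches the trapped circle.

Some restriction on the current charges is also unavoidable in \eqref{penrose}. By \eqref{dL}, a gauge transformation at $k=0$ changes $\cL_0^\pm$ by $\oint\cJ_\pm\partial_\pm\lambda^\pm d\phi$, which takes every real value when $\cJ_\pm$ is not constant. The energy is therefore not bounded below on the whole phase space, and we make no claim about a unitary dual theory. For constant $q_+\neq q_-$, it would be interesting to find an analogue of \eqref{penrose} that is saturated by the rotating black holes.

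\end{document}
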